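\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\HS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\se}{\operatorname{se}}

\title{Horton's laws for the planar uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oriented towards its unique end, the uniform spanning tree of $\Z^2$ is a random river network. We prove that it obeys Horton's three laws in their root form: there is $R\in(2,\infty)$ such that the streams of order $k$ have density $R^{-k+o(k)}$, mean length $R^{5k/8+o(k)}$ and mean drainage area $R^{k+o(k)}$. We also show that the Horton--Strahler number of a basin conditioned to have height $h$ has doubly exponential tails around a deterministic value equivalent to $\frac85\log_R h$. The proofs compare the Horton--Strahler number with the height, an idea used by Khanfir for Galton--Watson trees. Negative association and planarity replace the branching property, and the scaling limit of the tree replaces the recursive equation for the tails.
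\end{abstract}

\section{Introduction}

Hydrologists rank the channels of a river network by a rule that makes sense in any finite rooted tree.

\begin{definition}\label{def:HS}
The \emph{order} of a vertex of a finite rooted tree $t$ is computed from the leaves towards the root.
\begin{itemize}
\item[$(a)$] A vertex without children has order $0$.
\item[$(b)$] If the largest order among the children of a vertex is $k$, then this vertex has order $k+1$ when at least two children have order $k$, and order $k$ otherwise.
\end{itemize}
The order of the root is the \emph{Horton--Strahler number} of $t$.
\end{definition}

A maximal path of vertices of order $k$ is called a \emph{$k$-stream}. \emph{Horton's laws} are the empirical statements that the number of $k$-streams, their mean length and the mean area that they drain vary geometrically with $k$. This article establishes these laws, at the level of exponential rates, for the uniform spanning tree of the square lattice.

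\subsection*{Background}

The laws and the ordering go back to Horton \cite{Horton} and Strahler \cite{Strahler}. Shreve \cite{Shreve} showed that stream numbers decay with ratio $4$ in uniform binary trees. Correspondingly, the Horton--Strahler number of such a tree with $n$ leaves is close to $\log_4 n$, as proved by Flajolet, Raoult \& Vuillemin \cite{FRV} and Kemp \cite{Kemp}. Critical Galton--Watson trees were treated by Burd, Waymire \& Winn \cite{BWW} and by Brandenberger, Devroye \& Reddad \cite{BDR}, and Khanfir \cite{Khanfir} covered the offspring distributions attracted to a stable law. For Kingman's coalescent, Kovchegov \& Zaliapin \cite{KZ17} proved that the $k$-th root of the density of $k$-streams converges, a property that they call the \emph{root-Horton law}. Their survey \cite{KZ20} describes the mathematical theory. All these results rest on independent subtrees or on mean-field dynamics, which lead to closed equations.

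A river network, however, has to fill a region of the plane, so that its subtrees compete for space. For this reason, physicists have studied random spanning trees of the square lattice as models of rivers. Manna, Dhar \& Majumdar \cite{MDM} found the exponent that governs drainage areas in the uniform spanning tree. For a non-uniform variant, Manna \& Subramanian \cite{MS} observed Horton's laws numerically, with ratios $4.39$ for numbers and $2.44$ for lengths. Dodds \& Rothman \cite{DR} explain how such ratios, if they exist, are tied to the scaling exponents of a network. In the setting of a directed model, Saha \cite{Saha} suggested that scaling limits could help to understand Horton's law.

The geometry of the uniform spanning tree of $\Z^2$ is now well understood. Its scaling limit was described by Schramm \cite{Schramm} and by Lawler, Schramm \& Werner \cite{LSW}, and its volume growth by Barlow \& Masson \cite{BM}. Its convergence as a metric space is due to Barlow, Croydon \& Kumagai \cite{BCK} and Holden \& Sun \cite{HoldenSun}, the latter building on Lawler \& Viklund \cite{LV}. These results do not directly give access to orders, because the order of a vertex depends on all scales down to that of the lattice. To our knowledge, none of Horton's laws had been proved for this tree, even in root form.

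\subsection*{Framework and main results}

Let $\U$ be the uniform spanning tree of $\Z^2$, that is, the weak limit of uniform spanning trees of large boxes. It is almost surely a one-ended tree, and its law is invariant under translations \cite{Pemantle,BLPS}. The \emph{parent} of a vertex is the next vertex on its path to infinity. The \emph{basin} $\tau_v$ of $v\in\Z^2$ is the finite tree, rooted at $v$, formed by the vertices whose path to infinity contains $v$. We write $\#\tau_v$ for its number of vertices, $H(v)$ for its height and $\HS(v)$ for its Horton--Strahler number. We also call $H(v)$ and $\HS(v)$ the height and the order of $v$.

Every $k$-stream is finite (see Section~\ref{sec:basins}). It runs from a vertex called a \emph{$k$-source} down to a vertex called a \emph{$k$-mouth}. The density, the mean length and the mean drainage area of $k$-streams are
\[
N_k=\P(0\text{ is a $k$-source}),\qquad L_k=\frac{\P(\HS(0)=k)}{N_k},\qquad A_k=\E[\,\#\tau_0\mid 0\text{ is a $k$-mouth}\,].
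\]
Throughout, $c$ and $C$ denote positive finite universal constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\begin{theorem}\label{thm:horton}
There is a constant $R\in(2,\infty)$ such that, as $k\to\infty$,
\begin{equation}\label{eq:horton}
N_k^{-1/k}\longrightarrow R,\qquad L_k^{1/k}\longrightarrow R^{5/8},\qquad A_k^{1/k}\longrightarrow R.
\end{equation}
Moreover, we have the two following refinements.
\begin{itemize}
\item[$(i)$] For all $k\ge0$, $2\le N_k/N_{k+1}\le C$. For all $j\ge2$,
\begin{equation}\label{eq:window}
j^{-C}R^j\le\liminf_{k\to\infty}\frac{N_k}{N_{k+j}}\le\limsup_{k\to\infty}\frac{N_k}{N_{k+j}}\le j^{C}R^j .
\end{equation}
\item[$(ii)$] Uniformly in $k\geq 0$, we have $L_k\asymp N_k^{-5/8}$, $A_k\asymp N_k^{-1}$ and $\P(\HS(0)\ge k)\asymp N_k^{3/8}$.
\end{itemize}
\end{theorem}

Formula \eqref{eq:Rformula} below expresses $R$ in terms of the scaling limit of $\U$. We do not compute its value, and we do not prove that $N_k/N_{k+1}$ itself converges.

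The next two theorems concern a single large basin. For real $h\ge1$, set
\begin{equation}\label{eq:m}
m(h)=\min\{k\ge0: N_k\le h^{-8/5}\}.
\end{equation}

\begin{theorem}\label{thm:order}
We have $m(h)\sim\frac85\log_R h$ as $h\to\infty$. For all integers $h\ge1$ and $j\ge0$,
\begin{equation}\label{eq:conc}
\P\big(|\HS(0)-m(h)|>j\ \big|\ H(0)=h\big)\le C\exp(-e^{cj}).
\end{equation}
The laws of $\HS(0)-m(n^{5/8})$ under $\P(\,\cdot\mid\#\tau_0\ge n)$, for $n\geq 1$, are tight. In particular, $\HS(0)/\log_R n\to1$ in probability under this conditioning.
\end{theorem}

\begin{theorem}\label{thm:basin}
Let $X_k(\tau_0)$ be the number of $k$-streams of $\tau_0$. For all integers $h\ge1$ and all $\lambda\ge1$,
\[
\P\Big(\lambda^{-1}\le \frac{X_k(\tau_0)}{h^{8/5}N_k}\le\lambda\ \text{ for all }0\le k\le\HS(0)\ \Big|\ H(0)=h\Big)\ge1-C\exp(-\lambda^c).
\]
\end{theorem}

Our starting point is the idea of Khanfir \cite[Section 3.3]{Khanfir}, which extends an argument of \cite{BDR}, that the Horton--Strahler number can be controlled through the height. A tall tree has a long spine, this spine carries many subtrees, and it is extremely unlikely that all of them have small order.

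In \cite{Khanfir}, these subtrees are independent and the tail of their order solves an explicit recursion. Neither property holds here. In place of independence, we use that prescribing a basin amounts to forbidding a set of edges. Combined with planarity, this gives Poisson-like bounds on the number of $k$-sources in a box, whatever the unknown value of $N_k$ may be. It follows that the height determines the order up to a doubly exponential error. In place of the recursion, we show that $m(Kh)-m(h)$ can be read, up to an error $O(\ln\ln K)$, from the shape of $\U$ between the scales $h$ and $Kh$. This shape converges as $h\to\infty$, which forces $m(h)/\ln h$ to converge.

\subsection*{Organisation of the paper}

Section~\ref{sec:tools} gathers elementary facts and the results that we quote. Section~\ref{sec:shape} describes the shape of basins, without reference to orders. Section~\ref{sec:distribution} links orders to heights and proves \eqref{eq:conc} and Theorem~\ref{thm:basin}. In Section~\ref{sec:asymptotics}, we construct $R$ and complete the proof of Theorem~\ref{thm:order}. Theorem~\ref{thm:horton} is proved in Section~\ref{sec:streams}, and Section~\ref{sec:open} lists what remains open.

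\section{Framework and tools}\label{sec:tools}

Set $\kappa=5/4$. Let $d$ be the graph distance in $\U$ and let $\|\cdot\|$ be the supremum norm. We write
\[
B(x,h)=\{y\in\Z^2: d(x,y)\le h\},\qquad Q(x,r)=\{y\in\Z^2:\|y-x\|\le r\},\qquad Q(r)=Q(0,r).
\]
Note that $r^2\le\#Q(r)\le9r^2$ for $r\ge1$. The path from the origin to infinity is $v_0=0,v_1,v_2,\ldots$

For $\lambda\ge1$, the symbol $\se(\lambda)$ stands for any quantity bounded by $C\exp(-\lambda^c)$, uniformly in all other parameters. For fixed $a>0$, the quantities $\lambda^a\se(\lambda)$, $\se(\lambda)^a$ and $\se(\lambda^a)$ are again $\se(\lambda)$. To prove that a probability is $\se(\lambda)$, we may always assume that $\lambda$ exceeds a large constant.

\subsection{Basins and streams}\label{sec:basins}

Let $\bB_k$ be the perfect binary tree of height $k$. An \emph{embedding} between rooted trees is an injective map that preserves most recent common ancestors. The Horton--Strahler number of $t$ is the largest $k$ such that $\bB_k$ embeds in $t$; see \cite[Section 3.1]{Khanfir} for a proof. For $V\subset\Z^2$, let $X_k(V)$ be the number of $k$-sources in $V$. This agrees with the notation of Theorem~\ref{thm:basin}.

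\begin{lemma}\label{lem:det}
Let $v\in\Z^2$ and let $j,k\ge0$ be integers.
\begin{itemize}
\item[$(i)$] We have $\HS(v)\ge k+j$ if and only if $\bB_j$ has an embedding in $\tau_v$ that sends all its leaves to vertices of order at least $k$. In this case, $X_k(\tau_v)\ge2^j$.
\item[$(ii)$] Distinct $k$-sources have disjoint basins. So do distinct $k$-mouths, and distinct vertices of equal height. If $X_k(\tau_v)\ge2$, then $\HS(v)\ge k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For the equivalence in $(i)$, restrict an embedding of $\bB_{k+j}$ to the generations $0,\dots,j$. Conversely, graft embeddings of $\bB_k$ into the $2^j$ disjoint basins of the leaves. In each of these basins, a vertex of order at least $k$ that is furthest from the root is a $k$-source.

Two basins are either nested or disjoint. Along a path to infinity, the order is nondecreasing and the height is increasing. Such a path thus contains at most one $k$-source, one $k$-mouth and one vertex of each height. Finally, the most recent common ancestor of two $k$-sources has two children of order at least $k$.
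\end{proof}

A random set or function is \emph{covariant} if it is a function of $\U$ that commutes with translations. The mass transport principle states that $\E\sum_y f(0,y)=\E\sum_x f(x,0)$ for every covariant $f\ge0$.

Let each vertex send a unit mass to the source of its stream. This shows that streams are finite. Hence $\HS(v_n)\to\infty$, and $N_k>0$ for all $k$. Write $\P_k=\P(\,\cdot\mid0\text{ is a $k$-source})$. The same transport shows that $L_k$ is the mean number of vertices of the stream of $0$ under $\P_k$. Transporting from sources to mouths shows that $k$-mouths also have density $N_k$. It shows as well that $\U$ seen from the mouth of the stream of $0$ under $\P_k$ has the law $\P(\,\cdot\mid0\text{ is a $k$-mouth})$.

Next, let $\cA$ and $\cB$ be covariant sets, and suppose that the vertices of $\cA$ have disjoint basins. If each $v\in\cA$ sends a unit mass to each vertex of $\cB\cap\tau_v$, we obtain
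\begin{equation}\label{eq:MT}
\E\big[\#(\cB\cap\tau_0)\,\mathbf 1_{\{0\in\cA\}}\big]\le\P(0\in\cB).
\end{equation}
Together with Lemma~\ref{lem:det}, this gives
\begin{equation}\label{eq:MT2}
N_k\ge2N_{k+1},\qquad A_k\le N_k^{-1},\qquad \E\big[\#\tau_0\,\mathbf 1_{\{H(0)=h\}}\big]\le1 .
\end{equation}
Set $r_k=N_k^{-1/2}$ and $h_k=r_k^{\kappa}=N_k^{-5/8}$. Then $m(h)=\min\{k:h_k\ge h\}$, $m(h_k)=k$ and $h_{k+1}\ge\sqrt2\,h_k$. Therefore
\begin{equation}\label{eq:mup}
0\le m(th)-m(h)\le2\log_2t+1,\qquad h,t\ge1.
\end{equation}

\subsection{Results from the literature}

\paragraph*{Negative association and duality} We use two classical properties of $\U$.

\begin{proposition}\label{prop:NA}
\leavevmode
\begin{itemize}
\item[$(i)$] If the events $E_1,\dots,E_n$ depend on pairwise disjoint finite sets of edges, and are all increasing or all decreasing, then $\P(\bigcap_iE_i)\le\prod_i\P(E_i)$.
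\item[$(ii)$] The duals of the edges that are not in $\U$ form a uniform spanning tree $\U^*$ of the dual lattice.
\end{itemize}
\end{proposition}

\begin{proof}
For finite graphs, $(i)$ is due to Feder \& Mihail \cite{FM}; see also \cite[Section 4.2]{LP}. It passes to the weak limit. For $(ii)$, see \cite[Section 12]{BLPS}.
\end{proof}

\paragraph*{Balls and scaling limit} When we view $\U$ as a real tree, its edges are segments of unit length. The \emph{degree} of a point of a real tree is the number of connected components of its complement.

\begin{proposition}\label{prop:lit}
\leavevmode
\begin{itemize}
\item[$(i)$] For all $r,\lambda\ge1$,
\[
\P\big(B(0,r^\kappa/\lambda)\not\subset Q(r)\big)\le Ce^{-c\lambda^{2/3}}\quad\text{and}\quad\P\big(\#B(0,r^\kappa)\le r^2/\lambda\big)\le Ce^{-c\lambda^{1/9}}.
\]
\item[$(ii)$] As $h\to\infty$, the rooted real tree $\U_h=(\U,d/h,0)$ converges in law, for the pointed Gromov--Hausdorff topology, to a complete and locally compact rooted real tree $\T$. Almost surely, all points of $\T$ have degree at most $3$.
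\end{itemize}
\end{proposition}

\begin{proof}
The point $(i)$ is \cite[Theorems 1.1 and 1.2]{BM} combined with the estimate of Lawler \cite{Lawler}; it is stated in this form, with Euclidean balls, in \cite[Theorem 2.1]{BCK}. The convergence in $(ii)$ is \cite[Theorem 1.1 and Remark 1.2]{HoldenSun}. The bound on degrees is \cite[Theorem 1.3(c)(ii)]{BCK}, which builds on \cite{Schramm}.
\end{proof}

\section{Shape of the basins}\label{sec:shape}

\subsection{Uniform estimates}

We say that $\U$ is \emph{$\lambda$-regular at scale $s$ on $V$} if every $x\in V$ satisfies
\begin{equation}\label{eq:reg}
B(x,s^\kappa)\subset Q(x,\lambda s)\quad\text{and}\quad\#B(x,s^\kappa)\ge(s/\lambda)^2 .
\end{equation}
Uniform bounds of this kind appear in \cite[Section 2]{BCK}. We derive the version that we need from Proposition~\ref{prop:lit}~$(i)$.

\begin{lemma}\label{lem:reg}
Let $0<s\le r$ and $\lambda\ge1$. The probability that $\U$ is not $\lambda$-regular at scale $s$ on $Q(r)$ is at most $(r/s)^2\se(\lambda)$.
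\end{lemma}

\begin{proof}
Assume that $\lambda\ge8$, and set $s_i=2^{-i}s$ and $\lambda_i=(3/2)^i\lambda$. Call a vertex \emph{$i$-bad} if it violates \eqref{eq:reg} with the parameters $s_i$ and $\lambda_i$. No vertex is $i$-bad when $s_i\le\lambda_i$.

Let $x\in Q(r)$ be $0$-bad, and let $i$ be the largest index for which $x$ is $i$-bad. Then $s_i>\lambda_i\geq 8$. The ball $B(x,s_{i+1}^\kappa)$ has at least $(s_{i+1}/\lambda_{i+1})^2$ vertices, and it is contained in $Q(x,\frac34\lambda_is_i)\subset Q(2\lambda r)$. Since $2s_{i+1}^\kappa\le s_i^\kappa$, each vertex $y$ of this ball satisfies
\[
B(y,2s_i^\kappa)\not\subset Q(y,\lambda_is_i/4)\qquad\text{or}\qquad\#B(y,s_{i+1}^\kappa)<4s_{i+1}^2/\lambda_i^2 .
\]
For a fixed $y$, this has probability at most $C\exp(-c\lambda_i^{2/9})$. By Markov's inequality, the probability in the statement is at most
\[
\sum_{i\ge0}C(\lambda r)^2\Big(\frac{\lambda_{i+1}}{s_{i+1}}\Big)^2e^{-c\lambda_i^{2/9}}\le C\lambda^4\Big(\frac rs\Big)^2\sum_{i\ge0}9^ie^{-c\lambda_i^{2/9}}=\Big(\frac rs\Big)^2\se(\lambda).\qedhere
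\]
\end{proof}

For $r\ge1$, let $Z(r)$ be the largest number of vertices $v\in Q(r)$ that have pairwise disjoint basins and each satisfy $H(v)\ge r^\kappa$ or $\tau_v\not\subset Q(2r)$.

\begin{lemma}\label{lem:Z}
For all $r\ge1$, we have $\E[Z(r)^2]\le C$.
\end{lemma}

\begin{proof}
Suppose that $\U$ is $\lambda$-regular at the scales $r/\lambda$ and $r/(2\lambda)$ on $Q(2r)$. Set $\ell=(r/(2\lambda))^\kappa$. For $v\in Q(r)$, we have $B(v,2\ell)\subset B(v,(r/\lambda)^\kappa)\subset Q(2r)$. Hence any vertex $v$ counted by $Z(r)$ satisfies $H(v)\ge2\ell$.

Choose $x\in\tau_v$ with $d(x,v)=\lfloor\ell\rfloor$. Then $B(x,\ell)\subset\tau_v\cap Q(2r)$, and this ball has at least $r^2/(4\lambda^4)$ vertices. Thus $Z(r)\le144\lambda^4$. By Lemma~\ref{lem:reg}, $\P(Z(r)>144\lambda^4)=\se(\lambda)$.
\end{proof}

\subsection{The law of the height}

By Proposition~\ref{prop:lit}~$(i)$, we can fix $\lambda_0\geq 1$ such that
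\begin{equation}\label{eq:lambda0}
\P\big(B(0,2h)\not\subset Q(\lambda_0h^{4/5})\big)\le0.01,\qquad h\ge1.
\end{equation}
Let $\cA$ be a covariant set that contains the parent of each of its elements. If $v_h\in\cA$, then $\cA$ has at least $h$ vertices in $B(0,2h)$. By \eqref{eq:lambda0} and Markov's inequality,
\begin{equation}\label{eq:ray}
\P(v_h\in\cA)\le0.01+Ch^{3/5}\,\P(0\in\cA).
\end{equation}

\begin{lemma}\label{lem:height}
There is an integer $M\geq 2$ such that the following holds for all integers $h\ge1$.
\begin{itemize}
\item[$(i)$] We have $\P(H(0)=h)\asymp h^{-8/5}$ and $\P(H(v_h)\ge Mh)\le0.02$.
\item[$(ii)$] For every covariant set $\cA$, we have $\P(0\in\cA\mid H(0)=h)\le C\,\P\big(\cA\cap Q(h^{4/5})\neq\emptyset\big)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $p_h=\P(H(0)=h)$ and $r=h^{4/5}$. At most $Z(r)$ vertices of $Q(r)$ have height $h$. By Lemma~\ref{lem:Z} and the Cauchy--Schwarz inequality,
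\begin{equation}\label{eq:CS}
r^2\,\P(0\in\cA,\ H(0)=h)\le\E\big[Z(r)\mathbf 1_{\{\cA\cap Q(r)\ne\emptyset\}}\big]\le C\,\P(\cA\cap Q(r)\ne\emptyset)^{1/2}.
\end{equation}
With $\cA=\Z^2$, this gives $p_h\le Ch^{-8/5}$, and so $\P(H(0)\ge h)\le Ch^{-3/5}$. Then \eqref{eq:ray} yields $\P(H(v_h)\ge Mh)\le0.01+CM^{-3/5}$, which is at most $0.02$ for large $M$.

Since $H(v_h)\ge h$, \eqref{eq:ray} also yields $\P(H(0)\ge h)\ge ch^{-3/5}$. A vertex of height $h+1$ has a child of height $h$, so $(p_h)$ is nonincreasing by \eqref{eq:MT}. For large $M$, we get
\[
Mh\,p_h\ge\P(H(0)\ge h)-\P(H(0)\ge Mh)\ge ch^{-3/5}.
\]
This proves $(i)$, and $(ii)$ now follows from \eqref{eq:CS}.
\end{proof}

\subsection{A long path drains a large box}

The next proposition is our substitute for the fact that a long spine in a Galton--Watson tree carries many subtrees. A related estimate for space-filling SLE was proved by Gwynne, Holden \& Miller \cite{GHM}.

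\begin{proposition}\label{prop:fat}
Let $r,\lambda\ge1$. With probability $1-\se(\lambda)$, for all $v\in Q(r)$ and all $u\in\tau_v$ with $d(u,v)\ge r^\kappa$, the set $\tau_v\setminus\tau_u$ contains a box $Q(z,r/\lambda)$ with $z\in Q(\lambda r)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be large and set $s=\lambda^{-12}r$. We shall find a box $Q(z,s)\subset W:=\tau_v\setminus\tau_u$ with $z\in Q(2\lambda r)$. The statement follows on replacing $\lambda$ by $\lambda^{1/12}$. If $s<1$ then $z=v$ works, so assume that $s\ge1$.

By Lemma~\ref{lem:reg} and Proposition~\ref{prop:NA}~$(ii)$, with probability $1-\se(\lambda)$, both $\U$ and $\U^*$ are $\lambda$-regular at the scales $r$, $r/3$ and $s$ on their vertices of norm at most $5\lambda r$. We work on this event.

Set $\ell=(r/3)^\kappa<r^\kappa/3$. Let $x$ be the vertex at distance $\lfloor\ell\rfloor$ from $v$ on the path from $v$ to $u$. Then $B(x,\ell)\subset W\cap B(v,r^\kappa)$ and $B(v,r^\kappa)\subset Q(2\lambda r)$, so
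\begin{equation}\label{eq:vol}
\#\big(W\cap Q(2\lambda r)\big)\ge r^2/(9\lambda^2).
\end{equation}

We now show that few of these vertices are close to the boundary of $W$. Both $\tau_v$ and its complement are connected, so the duals of the lattice edges between them form a simple cycle. Only one of these lattice edges is in $\U$. The vertices of the cycle are thus those of a simple path $\pi_v$ of $\U^*$. Define $\pi_u$ in the same way. If $z\in W\cap Q(2\lambda r)$ and $Q(z,s)\not\subset W$, then $z$ is within distance $2s$, for $\|\cdot\|$, of a vertex of $\pi_u\cup\pi_v$ of norm at most $4\lambda r$.

Let $\pi$ be any simple path of $\U^*$, let $\pi'$ be the set of its vertices of norm at most $4\lambda r$, and let $d^*$ be the graph distance in $\U^*$. Take a maximal subset of $\pi'$ whose mutual $d^*$-distances exceed $r^\kappa$. The $d^*$-balls of radius $\ell$ around its points are disjoint. Each has at least $r^2/(9\lambda^2)$ vertices, all of norm at most $5\lambda r$. So this subset has at most $C\lambda^4$ points. As $\pi$ is a geodesic for $d^*$, the set $\pi'$ is covered by $C\lambda^4$ subpaths of $\pi$ of length at most $2r^\kappa$.

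Next take a maximal subset of $\pi'$ whose mutual $d^*$-distances exceed $s^\kappa$. It has at most $3(r/s)^\kappa$ points in each of these subpaths. By regularity at scale $s$, the boxes of radius $\lambda s$ around its points cover $\pi'$.

Applying this to $\pi_u$ and $\pi_v$, the number of $z\in W\cap Q(2\lambda r)$ with $Q(z,s)\not\subset W$ is at most
\[
C\lambda^4(r/s)^{5/4}(\lambda s)^2=C\lambda^6r^2(s/r)^{3/4}=C\lambda^{-3}r^2 .
\]
For large $\lambda$, this is smaller than the right-hand side of \eqref{eq:vol}.
\end{proof}

\section{Distribution of the Horton--Strahler number of a basin}\label{sec:distribution}

\subsection{Counting sources in a box}

\begin{proposition}\label{prop:poisson}
For all $k\ge0$, we have the following bounds.
\begin{itemize}
\item[$(i)$] For all finite $V\subset\Z^2$ and all integers $\ell\ge1$, $\P(X_k(V)\ge5\ell)\le(N_k\#V)^\ell/\ell!$.
\item[$(ii)$] For all $r\ge1$, $\P\big(X_k(Q(r))\le cr^2N_k\big)\le C\exp(-cr^2N_k)$.
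\end{itemize}
\end{proposition}

\begin{proof}
A \emph{pattern} $p$ consists of a finite subtree $t$ of $\Z^2$, a root $v\in t$, and a lattice edge $e$ from $v$ to a vertex outside $t$. We require that, in $t$, the root has order $k$ and none of its children has order $k$. Let $E_p$ be the event that $\tau_v=t$ and that $e$ joins $v$ to its parent. The sum of $\P(E_p)$ over the patterns rooted at a given vertex is $N_k$.

Let $F_p$ be the set of lattice edges with an endpoint in $t$, other than $e$ and the edges of $t$. We claim that, almost surely,
\begin{equation}\label{eq:pattern}
E_p=\{\U\cap F_p=\emptyset\}.
\end{equation}
One inclusion is clear. Conversely, $e$ and the edges of $t$ are bridges of the lattice with $F_p$ removed. If the spanning tree $\U$ avoids $F_p$, it must contain these bridges, and $t$ is then the finite component of $\U\setminus\{e\}$. Hence $E_p$ is a decreasing event that depends only on $F_p$.

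Suppose that $X_k(V)\ge5\ell$. The basins of the $k$-sources in $V$ are disjoint and connected, so their adjacency graph is planar. By the five colour theorem, there are $\ell$ of them of which no two are joined by a lattice edge. The corresponding sets $F_p$ are pairwise disjoint. Sum over the unordered $\ell$-tuples of patterns rooted in $V$ that have this property. By Proposition~\ref{prop:NA}~$(i)$,
\[
\P(X_k(V)\ge5\ell)\le\sum_{\{p_1,\dots,p_\ell\}}\ \prod_{i=1}^\ell\P(E_{p_i})\le\frac{(N_k\#V)^\ell}{\ell!}.
\]

We turn to $(ii)$. Define $a\geq 1$ by $a^2=1+\sup_{s\ge1}\E[Z(s)]$, and set $s=ar_k$. Let $Y$ be the number of $k$-sources in $Q(s)$ whose basin is contained in $Q(2s)$. Then
\[
X_k(Q(s))-Z(s)\le Y\le X_k(Q(s))\quad\text{and}\quad a^2\le N_k\#Q(s)\le9a^2 .
\]
So $\E[Y]\ge1$, and $\E[Y^2]\le C$ by $(i)$. Hence $\P(Y\ge1)\ge c$. By \eqref{eq:pattern}, $\{Y=0\}$ is an increasing event that depends only on edges with both endpoints in $Q(3s)$.

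We may assume that $r/s$ exceeds a large constant, since $(ii)$ is trivial otherwise. Then $Q(r)$ contains $n\ge cr^2N_k$ disjoint translates of $Q(3s)$. Let $I_1,\dots,I_n$ be the indicators of the corresponding translates of $\{Y\ge1\}$. Write $e^{-I_i}=e^{-1}+(1-e^{-1})\mathbf 1_{\{I_i=0\}}$, expand the product, and apply Proposition~\ref{prop:NA}~$(i)$ to each term. This gives
\[
\E\big[e^{-X_k(Q(r))}\big]\le\E\Big[\prod_{i=1}^ne^{-I_i}\Big]\le\prod_{i=1}^n\E\big[e^{-I_i}\big]\le e^{-cn}.
\]
Markov's inequality concludes the proof.
\end{proof}

By $(i)$, we have $\E[X_k(Q(r_k))^2]\le C$. The argument of \eqref{eq:CS} thus shows that, for every covariant set $\cA$,
\begin{equation}\label{eq:palm}
\P_k(0\in\cA)\le C\,\P\big(\cA\cap Q(r_k)\ne\emptyset\big)^{1/2}.
\end{equation}

\subsection{Joint estimates for the order and the height}

\begin{proposition}\label{prop:joint}
Let $h,\lambda\ge1$ be real numbers and set $r=h^{4/5}$. With probability $1-\se(\lambda)$, every $v\in Q(r)$ has the two following properties for all $k\ge0$.
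\begin{itemize}
\item[$(a)$] If $u\in\tau_v$, $d(u,v)\ge h$ and $r^2N_k\ge\lambda$, then $X_k(\tau_v\setminus\tau_u)\ge r^2N_k/\lambda$.
\item[$(b)$] If $H(v)\le h$, then $X_k(\tau_v)\le\lambda\max(1,r^2N_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda$ be large and set $\mu=\lambda^{1/3}$.

The property $(a)$ is void unless $r^2\ge\lambda$, so we may assume that $\rho:=r/(2\mu)\ge1$. By Proposition~\ref{prop:fat}, with probability $1-\se(\mu)$, each of the sets $\tau_v\setminus\tau_u$ in $(a)$ contains a box $Q(z,2\rho)$ with $z\in Q(\mu r)$. It then contains one of the at most $C\mu^4$ boxes $Q(z',\rho)$ with $z'\in\lfloor\rho\rfloor\Z^2\cap Q(2\mu r)$.

We apply Proposition~\ref{prop:poisson}~$(ii)$ to each of these boxes and each $k$ with $r^2N_k\ge\lambda$. Each box then contains at least $c\rho^2N_k\ge r^2N_k/\lambda$ sources of order $k$. Since $N_k\ge2N_{k+1}$, the total probability of failure is at most $C\mu^4\sum_{i\ge0}\exp(-c2^i\mu)=\se(\lambda)$.

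For $(b)$, suppose that $\U$ is $\mu$-regular at scale $r$ on $Q(r)$. Then $H(v)\le h$ implies $\tau_v\subset Q(2\mu r)$. For $k\le m(h)$, set $a_k=\max(1,r^2N_k)$ and $\ell_k=\lfloor\lambda a_k/5\rfloor$. We have $N_k\#Q(2\mu r)\le36\mu^2a_k\le\ell_k/e^2$, so Proposition~\ref{prop:poisson}~$(i)$ gives
\[
\P\big(X_k(Q(2\mu r))>\lambda a_k\big)\le e^{-\ell_k}.
\]
As $a_k\ge2^{m(h)-1-k}$, the sum of these bounds over $k\le m(h)$ is $\se(\lambda)$. For $k>m(h)$, it remains to note that $X_k(\tau_v)\le X_{m(h)}(\tau_v)$ by Lemma~\ref{lem:det}, and that $a_{m(h)}=1$.
\end{proof}

\begin{corollary}\label{cor:conc}
Let $h\ge1$ be real and let $j\ge0$ be an integer. With probability $1-\se(2^j)$, every $v\in Q(h^{4/5})$ satisfies
\begin{equation}\label{eq:good}
H(v)\ge h\ \Longrightarrow\ \HS(v)\ge m(h)-j\qquad\text{and}\qquad H(v)\le h\ \Longrightarrow\ \HS(v)\le m(h)+j .
\end{equation}
Consequently, \eqref{eq:conc} holds.
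\end{corollary}

\begin{proof}
Let $j\ge1$ and apply Proposition~\ref{prop:joint} with $\lambda=2^{j-1}$. If $k=m(h)-j\ge0$, then $r^2N_k\ge\lambda$. So $(a)$ provides a $k$-source in $\tau_v$ whenever $H(v)\ge h$. If $H(v)\le h$, then $X_{m(h)}(\tau_v)<2^j$ by $(b)$, and Lemma~\ref{lem:det}~$(i)$ gives $\HS(v)<m(h)+j$. Finally, apply Lemma~\ref{lem:height}~$(ii)$ to the set of vertices that violate \eqref{eq:good}.
\end{proof}

\begin{corollary}\label{cor:ratio}
For all $k\ge0$, we have $N_k\le CN_{k+1}$. Consequently, for all real $h,t\ge1$,
\begin{equation}\label{eq:mlow}
h_{m(h)}\le Ch\qquad\text{and}\qquad m(th)-m(h)\ge c\ln t-C .
\end{equation}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:joint} and Lemma~\ref{lem:height}~$(ii)$, we can fix $\lambda$ such that, for every integer $h\ge1$, the origin has the property $(a)$ with probability at least $1/2$ given $H(0)=h$. Take $h=\lceil2\lambda h_k\rceil$, so that $h^{8/5}N_k\ge2\lambda$. Then $(a)$ gives $X_k(\tau_0)\ge2$, so $\tau_0$ contains a $(k+1)$-source by Lemma~\ref{lem:det}. By \eqref{eq:MT} and Lemma~\ref{lem:height}~$(i)$,
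\[
N_{k+1}\ge\tfrac12\P(H(0)=h)\ge cN_k .
\]
Thus $h_{k+1}\le Ch_k$, which gives the first bound in \eqref{eq:mlow}. The second one follows from $th\le h_{m(th)}\le C^{m(th)-m(h)}h_{m(h)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basin}}

Set $r=h^{4/5}$. By Lemma~\ref{lem:height}~$(ii)$, given $H(0)=h$, the origin has the properties $(a)$ and $(b)$ of Proposition~\ref{prop:joint} with probability $1-\se(\lambda)$. Assume that it does, and let $k\le\HS(0)$.

Then $X_k(\tau_0)\ge r^2N_k/\lambda$. This follows from $(a)$ if $r^2N_k\ge\lambda$, and from $X_k(\tau_0)\ge1$ otherwise. By $(b)$ and Lemma~\ref{lem:det}~$(i)$, we have $k\le m(h)+\log_2\lambda$, so $r^2N_k\ge c\lambda^{-C}$ by Corollary~\ref{cor:ratio}. Using $(b)$ again, $X_k(\tau_0)\le C\lambda^Cr^2N_k$. The theorem follows on replacing $\lambda$ by a small power of $\lambda$.\qed

\section{Asymptotics of the Horton--Strahler number}\label{sec:asymptotics}

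\subsection{Binary subtrees and the scaling limit}

Let $T$ be a rooted real tree whose closed balls are compact, and let $a,b>0$. Let $\Sigma(T;a,b)$ be the largest $k$ such that the open ball of radius $b$ around the root contains a homeomorphic copy of $\bB_k$ whose terminal edges have length larger than $a$. The value $k=0$ is always allowed, and the copy need not be oriented towards the root of $T$. This number is finite because the leaves of such a copy are $2a$ apart.

An \emph{$(\varepsilon,\eta)$-cross} is a segment of length at most $\varepsilon$, together with four segments of length $\eta$ that start on it and are otherwise disjoint from it and from each other.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{itemize}
\item[$(i)$] Let $K>0$ and let $\sigma_K$ be a median of $\Sigma(\T;1,K)$. Then
\[
\liminf_{h\to\infty}\P\big(\Sigma(\U_h;1,K)\ge\sigma_K\big)\ge\tfrac12\quad\text{and}\quad\liminf_{h\to\infty}\P\big(\Sigma(\U_h;2,K/2)\le\sigma_K\big)\ge\tfrac12 .
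\]
\item[$(ii)$] For all $\eta>0$,
\[
\lim_{\varepsilon\to0}\ \limsup_{h\to\infty}\ \P\big(\U_h\text{ has an $(\varepsilon,\eta)$-cross within distance $2$ of its root}\big)=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Along any sequence of values of $h$ tending to infinity, Skorokhod's theorem provides copies $T_n$ of the trees $\U_h$ that converge to $\T$ almost surely. Say that finite families of points of $T_n$ converge to a family of points of $\T$ if their mutual distances and their distances to the root converge. Every finite family in $\T$ is such a limit. Every sequence of families of fixed size, at bounded distance from the roots, has a convergent subsequence.

By Fatou's lemma, $(i)$ follows from the almost sure inequalities
\begin{equation}\label{eq:semi}
\limsup_n\Sigma(T_n;2,K/2)\le\Sigma(\T;1,K)\le\liminf_n\Sigma(T_n;1,K).
\end{equation}
A copy of $\bB_1$ as in the definition of $\Sigma(T;a,b)$ is just a segment of length larger than $2a$, so it is enough to consider copies of $\bB_k$ with $k\ge2$. Suppressing the root of $\bB_k$ gives a tree $Y_k$ with the same terminal edges, whose internal vertices all have degree $3$.

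In a real tree, the segments $[x,y]$ and $[z,w]$ are disjoint if and only if $d(x,y)+d(z,w)<d(x,z)+d(y,w)$. These relations between the leaves determine the shape $Y_k$. The terminal edge at a leaf $x$ has length $\min\frac12(d(x,y)+d(x,z)-d(y,z))$, where the minimum is over the other leaves $y,z$. Moreover, balls are convex. So being the family of leaves of an admissible copy is expressed by finitely many strict inequalities between distances. This gives the right inequality in \eqref{eq:semi}.

Suppose next that $\Sigma(T_n;2,K/2)\ge k$ for infinitely many $n$. Along a subsequence, the vertices of the corresponding copies of $Y_k$ converge. Their limits lie within distance $K/2$ of the root. They span a copy of $Y_k$ in which the edges whose lengths tend to $0$ are contracted. The terminal edges keep a length at least $2$, so any contraction would create a point of degree at least $4$. By Proposition~\ref{prop:lit}~$(ii)$, no edge is contracted, and $\Sigma(\T;1,K)\ge k$.

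If $(ii)$ failed, we could choose the sequence $(T_n)$ and $\varepsilon_n\to0$ so that, with positive probability, infinitely many $T_n$ have an $(\varepsilon_n,\eta)$-cross within distance $2$ of the root. In the limit, $\T$ would contain points $x,y_1,\dots,y_4$ with $d(x,y_i)=\eta$ and $d(y_i,y_j)=2\eta$ for $i\ne j$. The point $x$ would then have degree at least $4$.
\end{proof}

\subsection{Existence of the exponent}

\begin{proposition}\label{prop:compare}
There is $K_0$ such that, for all real $K\ge K_0$ and all integers $h\ge1$,
\[
\P\Big(\big|\Sigma(\U_h;1,K)-\big(m(Kh)-m(h)\big)\big|\le C\ln\ln K\Big)\ge0.9 .
\]
\end{proposition}

\begin{proof}
With $M$ as in Lemma~\ref{lem:height}, set $n=\lceil Kh\rceil$ and $n'=\lfloor Kh/(2M)\rfloor$. We take $K_0\ge2M$, so that $n'\ge h$. Let $j=\lceil C_0\ln\ln K\rceil$, where $C_0$ is a large constant. Consider the following events:
\begin{itemize}
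\item $H(v_n)<Mn$ and $H(v_{n'})<Mn'$;
\item $B(0,n)\subset Q(\lambda_0n^{4/5})$;
\item every $v\in Q(\lambda_0n^{4/5})$ satisfies \eqref{eq:good} for each of the three heights $h$, $n'$ and $Mn$.
\end{itemize}
The first two fail with total probability at most $0.05$, by Lemma~\ref{lem:height} and \eqref{eq:lambda0}. By Corollary~\ref{cor:conc} and a union bound over translates, the third one fails with probability at most $K^2\se(2^j)$. This is less than $0.05$ if $C_0$ and $K_0$ are large. We work on the intersection of the three events and write $\Sigma=\Sigma(\U_h;1,K)$. Distances below are measured with $d$.

\smallskip\noindent\emph{Lower bound.} Since $H(v_{n'})\ge n'$, we have $\HS(v_{n'})\ge m(n')-j$. The basin of $v_{n'}$ lies in the open ball of radius $(M+1)n'\le Kh$ around $0$. Suppose that $k=m(n')-m(h)-2j-1$ is positive. By Lemma~\ref{lem:det}~$(i)$, $\bB_k$ embeds in this basin with leaves of order at least $m(h)+j+1$. By \eqref{eq:good}, these leaves have height larger than $h$. Extending each of them along a longest path of its own basin gives an admissible copy of $\bB_k$. Hence
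\[
\Sigma\ge m(n')-m(h)-2j-1 .
\]

\noindent\emph{Upper bound.} Suppose that $\Sigma\ge2$, and take an admissible copy of $\bB_\Sigma$. Let $o$ be the image of the root. The two halves of the copy lie in distinct components of $\U\setminus\{o\}$, and only one component is unbounded. So one half lies in a bounded component, where the direction towards $o$ is the direction towards infinity.

The branch points of this half are lattice vertices; let $w$ be the one closest to $o$. On each terminal edge of this half, consider the lattice vertex that follows the branch point. It belongs to $B(0,n)$ and has height at least $h$, so its order is at least $m(h)-j$. By Lemma~\ref{lem:det}~$(i)$, $\HS(w)\ge\Sigma-1+m(h)-j$. On the other hand, $w\in B(0,n)\subset\tau_{v_n}$, so $\HS(w)\le\HS(v_n)\le m(Mn)+j$. Hence
\[
\Sigma\le m(Mn)-m(h)+2j+1,
\]
which also holds if $\Sigma\le1$. By \eqref{eq:mup}, both $m(n')$ and $m(Mn)$ are within $C$ of $m(Kh)$.
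\end{proof}

\begin{proposition}\label{prop:gamma}
The ratio $m(h)/\ln h$ converges to some $\gamma\in(0,\infty)$ as $h\to\infty$. For all large $K$,
\begin{equation}\label{eq:gamma}
\limsup_{h\to\infty}\big|m(Kh)-m(h)-\gamma\ln K\big|\le C\ln\ln K .
\end{equation}
\end{proposition}

\begin{proof}
Fix $K\ge4K_0$. For large integers $h$, the first event of Lemma~\ref{lem:limit}~$(i)$ intersects the event of Proposition~\ref{prop:compare}. Therefore
\[
m(Kh)-m(h)\ge\sigma_K-C\ln\ln K .
\]
Since $\Sigma(\U_h;2,K/2)=\Sigma(\U_{2h};1,K/4)$, the second event of Lemma~\ref{lem:limit}~$(i)$ gives in the same way
\[
m(Kh/2)-m(2h)\le\sigma_K+C\ln\ln K .
\]
By \eqref{eq:mup}, it follows that, along real values of $h$,
\begin{equation}\label{eq:sigma}
\limsup_{h\to\infty}|m(Kh)-m(h)-\sigma_K|\le C\ln\ln K .
\end{equation}
Sum these increments over $h=K^i$ and use that $m$ is nondecreasing. This shows that every limit point of $m(h)/\ln h$ is within $C\ln\ln K/\ln K$ of $\sigma_K/\ln K$. As $K$ is arbitrarily large, there is a single limit point $\gamma$, and $|\sigma_K-\gamma\ln K|\le C\ln\ln K$. Together with \eqref{eq:sigma}, this gives \eqref{eq:gamma}. Finally, $0<\gamma<\infty$ by \eqref{eq:mup} and \eqref{eq:mlow}.
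\end{proof}

We define $R\in(1,\infty)$ by
\begin{equation}\label{eq:Rformula}
\ln R=\frac{8}{5\gamma}=\frac85\lim_{K\to\infty}\frac{\ln K}{\sigma_K}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:order}}

The equivalent of $m(h)$ is given by Proposition~\ref{prop:gamma}, and \eqref{eq:conc} by Corollary~\ref{cor:conc}. It remains to replace the height by the size in the conditioning.

By Proposition~\ref{prop:lit}~$(i)$, if $h=\lceil Cn^{5/8}\rceil$ with $C$ large, then $\#B(0,h)\ge n$ with probability at least $1/2$. Since $B(0,h)\subset\tau_{v_h}$, \eqref{eq:ray} gives $\P(\#\tau_0\ge n)\ge cn^{-3/8}$. Write $\P^{(n)}=\P(\,\cdot\mid\#\tau_0\ge n)$ and let $\varepsilon\in(0,1)$. Then
\begin{align*}
\P^{(n)}\big(H(0)<\varepsilon n^{5/8}\big)&\le C\varepsilon+Cn^{-5/8},\\
\P^{(n)}\big(H(0)>n^{5/8}/\varepsilon\big)&\le C\varepsilon^{3/5},\\
\P^{(n)}\big(H(0)\ge\varepsilon n^{5/8},\ |\HS(0)-m(H(0))|>j\big)&\le\varepsilon^{-3/5}\se(2^j).
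\end{align*}
The first line follows from the last bound in \eqref{eq:MT2} and Markov's inequality. The second follows from Lemma~\ref{lem:height}~$(i)$, and the third from the same lemma and \eqref{eq:conc}. Outside these three events, $|\HS(0)-m(n^{5/8})|\le j+2\log_2(1/\varepsilon)+1$ by \eqref{eq:mup}. Choosing $\varepsilon$ small and then $j$ large proves the tightness. The last assertion follows since $m(n^{5/8})\sim\log_Rn$.\qed

\section{Asymptotics of the streams}\label{sec:streams}

\subsection{Typical streams are long}

So far, nothing prevents a $k$-stream from meeting another stream of order at least $k$ just after its source. We now show that this is not typical.

\begin{lemma}\label{lem:long}
There is $\varepsilon\in(0,\frac12)$ such that, for all large $k$, the following has $\P_k$-probability at least $1/2$: the stream of $0$ has at least $\varepsilon h_k$ edges, and $\#\tau_0\ge\varepsilon r_k^2$.
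\end{lemma}

\begin{proof}
Let $\eta\in(0,\frac12)$ be small. Call a $k$-source $u$ \emph{thick} if
\begin{itemize}
\item every vertex of $B(u,h_k)$ of order at least $k-1$ has height larger than $\eta h_k$, and
\item $\#(\tau_u\cap B(u,h_k))\ge\eta^4r_k^2$.
\end{itemize}

Take $k$ so large that $h=\eta h_k\ge1$, and set $s=h^{4/5}$ and $j=k-2-m(h)$. By \eqref{eq:mlow}, $j\ge c\ln(1/\eta)-C$. The box $V=Q(2r_k/\eta)$ is covered by $C\eta^{-4}$ translates of $Q(s)$. By Corollary~\ref{cor:conc}, with probability $1-\se(1/\eta)$, all vertices of $V$ of height at most $h$ have order at most $k-2$. By Lemma~\ref{lem:reg}, with probability $1-\se(1/\eta)$, $\U$ is $\eta^{-1}$-regular at the scales $r_k$ and $s$ on $V$.

On these two events, every $k$-source $u\in Q(r_k)$ is thick. Indeed, $B(u,h_k)\subset V$, which gives the first condition. In particular, there is $x\in\tau_u$ with $d(x,u)=\lfloor h\rfloor$. The ball $B(x,h)$ is contained in $\tau_u\cap B(u,h_k)$ and has at least $(\eta s)^2\ge\eta^4r_k^2$ vertices. By \eqref{eq:palm}, we can thus fix $\eta$ such that $\P_k(0\text{ is thick})\ge3/4$ for all large $k$.

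Let $0<\varepsilon\le\eta^4$. Let $\cA$ be the set of thick $k$-sources whose stream has fewer than $\varepsilon h_k$ edges. For $u\in\cA$, let $v$ be the mouth of its stream and let $w$ be the parent of $v$. The vertex $u$ has two children of order $k-1$. Since $\HS(w)>k$, the vertex $w$ has a child other than $v$ of order at least $k$. For large $k$, these three children lie in $B(u,h_k)$, so their heights exceed $\eta h_k$. Their basins and the path from $w$ to infinity provide the four arms of a $(2\varepsilon h_k,\eta h_k)$-cross around the path from $u$ to $w$. This cross lies within distance $h_k$ of $u$.

Let $\cB$ be the set of vertices $x$ such that $\U$ has a $(2\varepsilon h_k,\eta h_k)$-cross within distance $2h_k$ of $x$. We have shown that $\#(\cB\cap\tau_u)\ge\eta^4r_k^2$ for all $u\in\cA$. As $N_kr_k^2=1$, \eqref{eq:MT} gives
\[
\P_k(0\in\cA)\le\eta^{-4}\,\P(0\in\cB).
\]
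By Lemma~\ref{lem:limit}~$(ii)$, this is at most $1/4$ if $\varepsilon$ is small and $k$ is large. So, with $\P_k$-probability at least $1/2$, the origin is thick and does not belong to $\cA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:horton}}

\begin{proof}[Proof of $(i)$]
The bounds on $N_k/N_{k+1}$ are given by \eqref{eq:MT2} and Corollary~\ref{cor:ratio}. They imply \eqref{eq:window} for bounded $j$, so fix a large $j$. The ratio $t_k=h_{k+j}/h_k$ lies between $2^{j/2}$ and $C^j$, and $m(t_kh_k)-m(h_k)=j$. Apply \eqref{eq:gamma} to each of the finitely many values of $\lceil t_k\rceil$ and use \eqref{eq:mup}. This gives
\[
\limsup_{k\to\infty}|j-\gamma\ln t_k|\le C\ln j .
\]
Since $N_k/N_{k+j}=t_k^{8/5}$, this is \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Lemma~\ref{lem:long} gives $L_k\ge ch_k$ and $A_k\ge cr_k^2$ for large $k$, and hence for all $k$. It follows that $\P(\HS(0)\ge k)\ge N_kL_k\ge cN_k^{3/8}$. The upper bound on $A_k$ is in \eqref{eq:MT2}.

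Let $k\ge1$ and $1\le h\le h_k$. By \eqref{eq:mlow}, $k-m(h)\ge c\ln(h_k/h)-C$. By \eqref{eq:conc},
\[
\P(\HS(0)\ge k\mid H(0)=h)=\se(h_k/h)\le C(h/h_k)^2 .
\]
Lemma~\ref{lem:height}~$(i)$ then yields
\[
\P(\HS(0)\ge k)\le C\sum_{1\le h\le h_k}h^{-8/5}(h/h_k)^2+\P(H(0)>h_k)\le Ch_k^{-3/5}=CN_k^{3/8}.
\]
Dividing by $N_k$ gives $L_k\le CN_k^{-5/8}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:horton} and of $R>2$]
Since $m(h_k)=k$, Proposition~\ref{prop:gamma} gives $k^{-1}\ln h_k\to1/\gamma$, that is, $N_k^{-1/k}\to R$. The other two limits in \eqref{eq:horton} follow from $(ii)$.

Let $\varepsilon$ be as in Lemma~\ref{lem:long}, let $k$ be large, and set $h=\lceil\varepsilon h_k\rceil\le h_k$. With probability $1-\se(\lambda)$, $\U$ is $\lambda$-regular at scale $r_k$ on $Q(r_k)$, and all vertices of $Q(2\lambda r_k)$ have the property $(a)$ of Proposition~\ref{prop:joint}. Here we have covered $Q(2\lambda r_k)$ by $C\lambda^2$ translates of $Q(h^{4/5})$. On this event, the $h$-th vertex downstream of any $u\in Q(r_k)$ has the property $(a)$. By \eqref{eq:palm}, we can fix $\lambda$ such that $v_h$ has the property $(a)$ with $\P_k$-probability at least $3/4$.

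Next fix $j$ with $\varepsilon^22^j\ge\lambda$, so that $h^{8/5}N_{k-j}\ge\lambda$. With $\P_k$-probability at least $1/4$, the vertex $v_h$ belongs to the stream of $0$ and $\tau_{v_h}\setminus\tau_0$ contains a $(k-j)$-source. Moreover, $X_{k-j}(\tau_0)\ge2^j$ in all cases. Applying \eqref{eq:MT} to the $k$-mouths and the $(k-j)$-sources, we obtain
\[
N_{k-j}\ge\big(2^j+\tfrac14\big)N_k\qquad\text{for all large }k .
\]
Hence $R^j\ge2^j+\frac14$, and $R>2$.
\end{proof}

\section{Extensions and open questions}\label{sec:open}

\begin{itemize}
\item[$(i)$] We expect that $N_k/N_{k+1}\to R$, and even that $R^kN_k$ has a positive limit. The factor $j^C$ in \eqref{eq:window} comes from Proposition~\ref{prop:compare}, where all the basins of a given height are replaced by the most extreme one. Removing it seems to require showing that their fluctuations average out.

\item[$(ii)$] The value of $R$ is unknown, and we cannot even decide whether it differs from the ratio $4$ of uniform binary trees. By \eqref{eq:Rformula}, this is a question about the continuum tree $\T$ alone.

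\item[$(iii)$] Apart from the quoted results, planarity is used twice: to describe the boundary of a basin in Proposition~\ref{prop:fat}, and to select nonadjacent basins in Proposition~\ref{prop:poisson}. An extension to $\Z^3$ would need a substitute for both steps.
\end{itemize}

\end{document}
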